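\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\tree{\mathcal{T}}
\def\TG{Trop(Gr_m(\C^n))}
\def\eps{\varepsilon}

\title{Dissimilarity maps on trees and sections of the tropical Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two converses to the theorem that $m$-dissimilarity vectors of trees with $n$ leaves lie on the tropical Grassmannian. For $m\geq 4$, these vectors are the intersection of the tropical Grassmannian with a natural arrangement of linear spaces if and only if $n\leq m+2$ or $n\geq 4m-7$. When $n$ is at least a fixed power of $m$, they are also its intersection with the whole image of the shortest tour map $\phi^{(m)}$. Both results extend a theorem of Bocci and Cools for $m=3$.
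\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We will study which points of the tropical Grassmannian come from weighted trees. A weighted tree $(\tree,\ell)$ has leaves $[n]=\{1,\ldots,n\}$, positive weights on its internal edges, and arbitrary real weights on its leaf edges. It need not be trivalent. Its $m$-dissimilarity vector assigns to each $m$-subset $S\subset[n]$ the total weight of the convex hull of $S$ in $\tree$. We write $T_{m,n}\subset\R^{\binom nm}$ for the set of these vectors, and we call the members of $T_{2,n}$ tree metrics. Unions are abbreviated by juxtaposition, so $Rij=R\cup\{i,j\}$.

\subsection{Trees in the tropical Grassmannian}

We use the maximum convention. The tropical Grassmannian $\TG$ is contained in the Dressian $Dr_{m,n}$. This is the set of $w\in\R^{\binom nm}$ for which the maximum of
\begin{equation}\label{three}
w(Rij)+w(Rkl),\qquad w(Rik)+w(Rjl),\qquad w(Ril)+w(Rjk)
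\end{equation}
occurs at least twice, whenever $|R|=m-2$ and $i,j,k,l\notin R$ are distinct. For $m=2$ both sets equal $T_{2,n}$, see \cite{SS}. Pachter and Speyer \cite{PS} asked whether an inclusion survives for larger $m$. Cools \cite{C} settled $m=4,5$, Iriarte Giraldo \cite{G} settled the general case, and Manon \cite{M} gave a proof by the representation theory of $SL_m(\C)$.

\begin{theorem}[Cools, Iriarte Giraldo, Manon]\label{old}
$T_{m,n}\subset\TG$.
\end{theorem}

Regard any $D\in\R^{\binom n2}$ as a length function on the edges of the complete graph on $[n]$. A tour of $S$ is a cycle with vertex set $S$. Let $\tau_D(S)$ be the length of a shortest tour of $S$, and define
$$\phi^{(m)}:\R^{\binom n2}\to\R^{\binom nm},\qquad \phi^{(m)}(D)(S)=\tfrac12\tau_D(S).$$
Bocci and Cools \cite{BC} showed that $\phi^{(m)}$ takes the metric of a tree to its $m$-dissimilarity vector. For $m=3$ they found that this map singles out the trees in the tropical Grassmannian.

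\begin{theorem}[Bocci, Cools]\label{bc}
If $n\geq5$, then
$$T_{3,n}=Trop(Gr_3(\C^n))\cap\phi^{(3)}(\R^{\binom n2}).$$
\end{theorem}

Cools \cite{C} presented the inclusion for $m=4$ as a partial answer to the problem of finding such a description for larger $m$. To our knowledge the reverse inclusion has not been treated for any $m\geq4$. There are combinatorial tests for membership in $T_{m,n}$, see \cite{HHMS}, \cite{BR}. On the tropical side, Caminata, Giansiracusa, Moon and Schaffler \cite{CGMS} showed that $T_{4,7}$ is not a tropical variety, and gave a tropical characterization of a different family, the weighted dissimilarity vectors. Our aim is to turn theorem \ref{old} itself into an equality.

\subsection{Circular orders and shortest tours}

The map $\phi^{(3)}$ is linear, while $\phi^{(m)}$ is only piecewise linear for $m\geq4$. So there are two ways to extend theorem \ref{bc}. The first keeps linearity. For a circular order $\sigma$ on $[n]$ put
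$$\psi_\sigma(D)(S)=\tfrac12\big(D(i_1,i_2)+\cdots+D(i_{m-1},i_m)+D(i_m,i_1)\big),$$
where $i_1,\ldots,i_m$ lists $S$ in the order $\sigma$. Let $L_\sigma$ be the image of the linear map $\psi_\sigma$. When $m=3$, every $L_\sigma$ is the linear space of theorem \ref{bc}.

\begin{theorem}\label{linear}
Let $4\leq m\leq n$. The equality
$$T_{m,n}=\TG\cap\bigcup_\sigma L_\sigma$$
holds if and only if $n\leq m+2$ or $n\geq4m-7$. The same is true with $Dr_{m,n}$ in place of the tropical Grassmannian.
\end{theorem}

In fact, proposition \ref{section} determines $\TG\cap L_\sigma$ for all $4\leq m\leq n$, and shows that it lies in the positive tropical Grassmannian of $\sigma$. The second extension keeps the map $\phi^{(m)}$. Here nothing is assumed about $D$, so shortest tours of different sets need not follow a common order.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $m\geq4$ and $n\geq m^C$. If $D\in\R^{\binom n2}$ and $\phi^{(m)}(D)\in Dr_{m,n}$, then there is a tree metric $d\leq D$ with $\phi^{(m)}(d)=\phi^{(m)}(D)$. Consequently
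\begin{equation}\label{equality}
T_{m,n}=\TG\cap\phi^{(m)}(\R^{\binom n2}).
\end{equation}
On the other hand, \eqref{equality} is false whenever $m\geq4$ and $m+3\leq n\leq4m-8$.
\end{theorem}

Our constant $C$ is very large, and we have not optimized it. Theorem \ref{linear} suggests that \eqref{equality} may hold for all $n\geq4m-7$, but we do not decide the range $4m-7\leq n<m^C$.

We use two results on the Dressian. The first is the exchange property of valuated matroids, \cite{DW}, \cite[\S5.2]{Mu}. If $w\in Dr_{m,n}$, the sets $S,S'$ have size $m$, and $x\in S\setminus S'$, then some $y\in S'\setminus S$ satisfies
\begin{equation}\label{exchange}
w(S)+w(S')\leq w(S-x+y)+w(S'-y+x).
\end{equation}
The second is due to Speyer and Williams \cite{SW}, and independently to Arkani-Hamed, Lam and Spradlin \cite{ALS}. A vector $w$ lies in the positive part of $\TG$, taken with respect to $\sigma$, if and only if the middle term of \eqref{three} equals the maximum of the other two whenever $i,j,k,l$ are in the order $\sigma$.

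\section{Circular splits and linear sections}

In this section we compute the intersection of the tropical Grassmannian with $L_\sigma$. From now on $m\geq4$.

A split is a partition of $[n]$ into two nonempty sides. It is trivial if one side is a single point. Two splits cross if the four intersections of their sides are nonempty, and we call these intersections their cells. As in \cite{HM}, define $\delta^m_s\in\R^{\binom nm}$ by $\delta_s^m(S)=1$ if $S$ meets both sides of the split $s$, and $\delta^m_s(S)=0$ otherwise. Each edge $e$ of a tree gives a split $s(e)$, and the $m$-dissimilarity vector of the tree is $\sum_e\ell(e)\delta^m_{s(e)}$. A set of nontrivial splits comes from a tree exactly when no two of them cross \cite{Bu}.

\begin{lemma}\label{quartet}
Let $w=\sum_s\lambda_s\delta_s^m$, and let $R,i,j,k,l$ be as in \eqref{three}. Let $\lambda_R(ij|kl)$ be the sum of $\lambda_s$ over the splits which separate $ij$ from $kl$ and have all of $R$ on one side. Then
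$$w(Rij)+w(Rkl)=c-\lambda_R(ij|kl),$$
where $c$ is the same for the three pairings of $i,j,k,l$.
\end{lemma}

\begin{proof}
A split which divides $R$ contributes $2\lambda_s$ to each pairing. If $R$ lies in the side $A$, then $\delta^m_s(Rxy)=0$ exactly when $x,y\in A$. The number of such pairs in a pairing depends on the pairing only if $A$ contains exactly two of the four points. In that case it is $1$ for the pairing defined by $s$ and $0$ for the others.
\end{proof}

Fix $\sigma$, which we may take to be $1,\ldots,n$, with indices read modulo $n$. A split is circular if its sides are arcs. The $\binom n2$ vectors $\delta_s^2$ of circular splits form a basis of $\R^{\binom n2}$, see \cite{BD}. Indeed, with $D(i,i)=0$, the functional
$$D(i-1,j)+D(i,j+1)-D(i,j)-D(i-1,j+1)$$
is nonzero on the split with side $[i,j]$ and vanishes on the other circular splits. For circular $s$ we have $\psi_\sigma(\delta_s^2)=\delta_s^m$, so these vectors span $L_\sigma$.

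Call a nontrivial split visible if one of its sides has at least $m$ points. For any other nontrivial split, $\delta^m_s$ is the all-ones vector, which is $\frac1m$ times the sum of the vectors of the trivial splits. So every $w\in L_\sigma$ can be written
\begin{equation}\label{normal}
w=\sum\lambda_s\delta_s^m,\qquad s\text{ circular, and either trivial or visible.}
\end{equation}

\begin{proposition}\label{section}
For $w$ as in \eqref{normal} the following are equivalent.
\begin{enumerate}
\item[(a)] $w$ lies in the positive part of $\TG$ with respect to $\sigma$.
\item[(b)] $w\in\TG$.
\item[(c)] $w\in Dr_{m,n}$.
\item[(d)] Every visible split has $\lambda_s\geq0$, and whenever two splits with positive coefficients cross, each of their cells has at most $m-2$ points.
\end{enumerate}
\end{proposition}

\noindent
The condition on cells is related to Early's weak separation criterion for blade arrangements \cite{E}. Note that the coefficients in \eqref{normal} are arbitrary real numbers, so their signs are part of the conclusion.

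\begin{proof}
Clearly (a) implies (b) and (b) implies (c). For $i,j,k,l$ in circular order we have $\lambda_R(ik|jl)=0$. By lemma \ref{quartet}, condition (c) says that the minimum of
\begin{equation}\label{mins}
0,\qquad\lambda_R(ij|kl),\qquad\lambda_R(il|jk)
\end{equation}
always occurs twice.

Assume (c). Write $\lambda_J$ for the coefficient of the split with side $J$, taken to be $0$ if this split is absent from \eqref{normal}. A visible split has a side $I=[i,j]$ with $2\leq|I|\leq n-m$. Choose a set $R_0$ of $m-4$ points outside $[i-2,j+2]$, and put
$$\mu_1=\sum_{c\in[i,j-1]}\lambda_{[i-1,c]},\qquad \mu_2=\sum_{c\in[i+1,j]}\lambda_{[c,j+1]}.$$
We evaluate \eqref{mins} three times. In each row below, an arc which avoids $R$ and contains two of the four points lies in $[i-1,j+1]$, and this gives the last column.
$$
\begin{array}{c|c|c}
R\setminus R_0&\text{the four points}&\text{the three numbers}\\ \hline
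i-2,\ j+1&i-1,\ i,\ j,\ j+2&0,\ \lambda_I,\ \mu_1\\
i-1,\ j+2&i-2,\ i,\ j,\ j+1&0,\ \lambda_I,\ \mu_2\\
i-2,\ j+2&i-1,\ i,\ j,\ j+1&0,\ \lambda_I,\ \mu_1+\mu_2
\end{array}
$$
If $\lambda_I<0$, then $\lambda_I=\mu_1=\mu_2=\mu_1+\mu_2$, which is impossible. So all visible coefficients are non-negative.

Now let $w$ be any vector \eqref{normal} with non-negative visible coefficients. The last two numbers in \eqref{mins} are then non-negative. So (c), and also (a) by the Speyer--Williams theorem, is equivalent to their never being both positive. If they are both positive, we get two crossing splits with positive coefficients. Each cell contains one of $i,j,k,l$, and one cell contains $R$ as well, so it has at least $m-1$ points. Conversely, given two such splits with a cell of at least $m-1$ points, take $i,j,k,l$ from the four cells and $R$ from the rest of the large cell. Then both numbers are positive.
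\end{proof}

\begin{proof}[Proof of theorem \ref{linear}]
Drawing a tree in the plane gives a circular order for which all its splits are circular. So proposition \ref{section} shows that $T_{m,n}$ is contained in the right hand side, and that the Dressian gives the same intersection.

Let $w$ satisfy (d). If $n\geq4m-7$, any two crossing splits have a cell with at least $m-1$ points. If $n\leq m+1$ there are no visible splits. If $n=m+2$, each visible split has a side with two points, so two crossing visible splits have a cell with $n-3=m-1$ points. In all these cases no two splits with positive coefficients cross, and $w\in T_{m,n}$. Example \ref{square} shows that equality fails for the remaining $n$.
\end{proof}

\section{Extending a tree metric}

In this section we reduce theorem \ref{main} to finding $4m^2$ points on which $D$ is a tree metric. We will freely apply shifts $D(x,y)\mapsto D(x,y)+p(x)+p(y)$. A shift adds $2\sum_{x\in S}p(x)$ to every tour of $S$, so it preserves the condition $\tau_D\in Dr_{m,n}$. On a tree metric it changes only the leaf weights.

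Let $d$ be the metric of a tree. A tour of $S$ crosses each leaf edge of the convex hull of $S$ twice, and each internal edge of the hull at least twice. It is $d$-shortest exactly when it crosses all of them twice. Any $x,y\in S$ are consecutive in some $d$-shortest tour, as one sees by drawing the hull with all branches on one side of the path from $x$ to $y$.

Suppose that $d\leq D$. We call a pair $xy$ exact if $d(x,y)=D(x,y)$, and a set exact if all its pairs are exact. An exact set $S$ has $\tau_D(S)=\tau_d(S)$. Conversely, if $\tau_D(S)=\tau_d(S)$, then a $D$-shortest tour of $S$ is $d$-shortest and consists of exact pairs.

\begin{lemma}\label{clique}
Let $d\leq D$ be a tree metric on a set $U$ with $|U|\geq m$, and suppose that $\tau_d=\tau_D$ on the $m$-subsets of $U$. Then each point lies in at most $m-3$ inexact pairs of $U$. Every $Y\subset U$ has an exact subset of size at least $|Y|/m$.
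\end{lemma}

\begin{proof}
An $m$-set containing a point and $m-2$ of its inexact partners has no tour of exact pairs. The second statement follows by greedy selection.
\end{proof}

\begin{proposition}\label{extend}
Suppose that $\tau_D\in Dr_{m,n}$, and that $D$ restricts to a tree metric on some set of $4m^2$ points. Then there is a tree metric $d\leq D$ on $[n]$ with $\tau_d=\tau_D$ on all $m$-sets.
\end{proposition}

\begin{proof}
We add one point at a time. Suppose $d$ has been constructed on $U$, where $|U|\geq4m^2$, and let $v\notin U$.

\smallskip\noindent
{\it Step 1: attaching $v$ to the tree.} Choose distinct $a,b\in U$ which minimize
$$\Delta(x,y)=D(v,x)+D(v,y)-d(x,y).$$
Shift $D$ and $d$ by a large constant on $U$, so that all leaf edges are long. The path from $a$ to $b$ then has an interior point $o$ with $d(o,a)-d(o,b)=D(v,a)-D(v,b)$. Attach $v$ at $o$ by an edge of weight $\Delta(a,b)/2$. Call the new tree $\tree$, and keep the name $d$ for its metric. The pairs $va$ and $vb$ are exact. For any other $x\in U$, the point $o$ lies on the path from $x$ to one of $a,b$, say $b$. Then
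$$d(v,x)+d(v,b)-d(x,b)=\Delta(a,b)\leq\Delta(x,b),$$
so $d(v,x)\leq D(v,x)$.

Put $\eps=\tau_D-\tau_d\geq0$. This vanishes on the $m$-subsets of $U$, and we must show that it vanishes on those of $U\cup\{v\}$. Let $R\subset U$ have size $m-2$ and let $j,k,l\in U\setminus R$ be distinct. Suppose that no edge of $\tree$ separates $vl$ from $jk$ with all of $R$ on one side. By lemma \ref{quartet}, the pairing $vl|jk$ gives a largest term of \eqref{three} for $\tau_d$. Subtracting from the relation \eqref{three} for $\tau_D$ gives
\begin{equation}\label{rule}
\eps(Rvl)\leq\max\{\eps(Rvj),\eps(Rvk)\}.
\end{equation}
The hypothesis on edges always holds when $\{j,k\}=\{a,b\}$, because $o$ is on the path from $a$ to $b$.

\smallskip\noindent
{\it Step 2: $v$ lies in fewer than $m^2$ inexact pairs.} Put
$$E(x)=D(v,x)-d(v,x),\qquad\Delta_0(x,y)=d(v,x)+d(v,y)-d(x,y),$$
so that $\Delta(x,y)=E(x)+E(y)+\Delta_0(x,y)$. Since $d$ is a tree metric, the minimum of $\Delta_0$ on the pairs of any triple occurs twice. Let $X\subset U$ be an exact set of size $m-1$. Tours of $Xv$ come from inserting $v$ into tours of $X$, and every pair is consecutive in some shortest tour of $X$. Hence
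\begin{equation}\label{insert}
\eps(Xv)=\min_X\Delta-\min_X\Delta_0.
\end{equation}

Suppose that such an $X$ avoids $a$ and $b$, that $Xa$ and $Xb$ are exact, and that $E>0$ on $X$. Let $x,y$ minimize $\Delta$ on $X$, pick $l\in X\setminus\{x,y\}$, and put $X'=X-l+a$. Let $\mu$ and $\mu'$ be the minima of $\Delta_0$ on $X$ and $X'$. Name $x,y$ so that $\Delta_0(a,x)\leq\Delta_0(a,y)$. Then $\Delta_0(a,x)\leq\Delta_0(x,y)$, and \eqref{insert} gives
$$\eps(Xv)=E(x)+E(y)+\Delta_0(x,y)-\mu,\qquad \eps(X'v)\leq E(x)+\Delta_0(a,x)-\mu'.$$
If $\mu'\geq\mu$, this shows $\eps(X'v)<\eps(Xv)$. If $\mu'<\mu$, then $\mu'=\Delta_0(a,z)$ for some $z\in X$. Either $z=x$ or $\Delta_0(x,z)>\mu'$, and in both cases $\Delta_0(a,x)=\mu'$. So again $\eps(X'v)\leq E(x)<\eps(Xv)$. The same argument applies to $X-l+b$, and together these contradict \eqref{rule}.

By lemma \ref{clique}, at most $m(m-2)$ inexact partners of $v$ form exact pairs with both $a$ and $b$, and there are at most $2(m-3)$ others. The total is less than $m^2$.

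\smallskip\noindent
{\it Step 3: $\eps$ vanishes.} Fix an $m$-set $S_0\subset U\cup\{v\}$ containing $v$. Remove from $U$ the points of $S_0ab$ and all their inexact partners. This removes at most $m^2+(m+1)(m-2)\leq2m^2$ points, so what remains has an exact subset $K$ of size $2m$. We have
\begin{equation}\label{two}
\eps(S)=0\quad\text{for all $m$-sets } S\subset S_0\cup K\text{ with }|S\setminus K|\leq2.
\end{equation}
Indeed, we may assume $S=Rvl$ with $R\subset K$. The sets $Rva$ and $Rvb$ are exact. This covers $l\in\{a,b\}$, and \eqref{rule} covers every other $l$.

Suppose $\eps(S_0)>0$. Among the $m$-sets $S\subset S_0\cup K$ with $\eps(S)>0$, choose one with $|S\cap K|$ largest. Then $v\in S$, and by \eqref{two} there are two more points $l,l'$ in $S\setminus K$. The splits of $\tree$ do not cross, so $vl$ and $vl'$ cannot both be separated from the rest of $S$ by edges. We may assume that no edge separates $vl$ from $R=S\setminus\{v,l\}$.

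Let $j,k\in K\setminus S$ be distinct. By the choice of $S$ we have $\eps(Rvj)=\eps(Rvk)=0$, so \eqref{rule} fails. Thus some edge separates $vl$ from $jk$ with $R$ on one side, and this must be the side of $vl$. So $j$ and $k$ lie in the same component of the complement of the convex hull of $S$. As this holds for all $j,k$, a single internal edge separates $K\setminus S$ from $S$.

Choose $R'\subset K\setminus S$ of size $m-2$, and let $x,y\in S$ be distinct. Every $d$-shortest tour of $R'xy$ crosses this edge twice, so it uses the pair $xy$. Since $\eps(R'xy)=0$ by \eqref{two}, the pair $xy$ is exact. Therefore $S$ is exact, which contradicts $\eps(S)>0$.
\end{proof}

\section{Finding a tree metric}

In this section we find the starting set for proposition \ref{extend}. Put $q=4m^2$.

\begin{proposition}\label{base}
There is an absolute constant $C$ such that, if $n\geq m^C$ and $\tau_D\in Dr_{m,n}$, then $D$ restricts to a tree metric on some set of $q$ points.
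\end{proposition}

We need two lemmas. Call nonempty disjoint vertex sets $A,B$ of a graph $t$-linked if any eight or fewer vertices of either set have at least $t$ common neighbors in the other. The first lemma is a form of the two-sided dependent random choice argument of Alon, Krivelevich and Sudakov \cite{AKS}, see also \cite{FS}. We include the proof to fix the constants.

\begin{lemma}\label{drc}
Let $t\geq8$ be an integer. Each of the following graphs contains a $t$-linked pair.
\begin{enumerate}
\item[(a)] A bipartite graph with sides of size at most $N$ and at least $N^2/t$ edges, where $N\geq t^{54}$.
\item[(b)] A graph with $N\geq t^{108}$ vertices and no independent set of size $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Add isolated vertices so that both sides $P,Q$ have size $N$. Choose $26$ vertices of $Q$ independently and uniformly. By convexity, their common neighborhood has expected size at least $Nt^{-26}\geq\sqrt N+1$. The expected number of $25$-tuples in it with fewer than $t$ common neighbors, repetitions allowed, is at most $N^{25}(t/N)^{26}\leq1$. Deleting a vertex of each such tuple, we find $A\subset P$ with $|A|\geq\sqrt N$ in which every $25$-tuple has at least $t$ common neighbors.

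Now choose $17$ vertices of $A$ in the same way, and let $B$ be their common neighborhood. Any eight vertices of $A$ have at least $t$ common neighbors in $B$. The expected number of $8$-tuples in $B$ with fewer than $t$ common neighbors in $A$ is at most $N^8(t/\sqrt N)^{17}<1$, so for some choice there are none.

(b) By Tur\'an's theorem there are at least $N^2/(4t)$ edges. Some bipartite subgraph has at least half of them, and (a) applies to it with $t^2$ in place of $t$.
\end{proof}

For $k=1,2$ let $\pi_k(R)$ be the least total $D$-length of $k$ disjoint nonempty paths whose vertex sets partition $R$. A path may be a single vertex. Put
$$\theta(R)=\pi_2(R)-\pi_1(R).$$
The idea of the next lemma is that tours through $R$ detect all lengths below $\theta(R)$. An inequality for $D$ on a set refers to all pairs of distinct points of that set.

\begin{lemma}\label{detect}
Suppose $\tau_D\in Dr_{m,n}$. Let $R,Y$ be disjoint, with $|R|=m-2$ and $|Y|\geq t^7$ for an integer $t\geq q$. Assume that $D(r,y)\geq0$ for all $r\in R$ and $y\in Y$, with equality whenever $r$ is an end of a fixed path realizing $\pi_1(R)$. Then either $D$ is a tree metric on some $q$ points of $Y$, or $D>\theta(R)$ on some $t$ points of $Y$.
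\end{lemma}

\begin{proof}
Write $\theta=\theta(R)$. By \eqref{three}, $d(x,y)=\tau_D(Rxy)-\pi_1(R)$ is a tree metric on $Y$. Deleting $x$ and $y$ from a tour of $Rxy$ leaves one path if they are consecutive, and two paths otherwise. Also, the fixed path can be closed up through $x,y$. Therefore
$$\min\{D(x,y),\theta\}\leq d(x,y)\leq D(x,y).$$
So the pairs with $D<\theta$ are the pairs with $d<\theta$, and on these $D=d$.

Lengthen each leaf edge of the tree of $d$ by a large number $M$. Then $d(x,y)<\theta$ exactly when the open balls of radius $M+\theta/2$ about $x$ and $y$ meet. An intersection graph of subtrees of a tree is chordal \cite{Ga}, and hence perfect. Thus the product of the clique number and the independence number of this graph is at least $|Y|$. A clique of size $q$ gives the first alternative. Otherwise there is a set $Y_0\subset Y$ of at least $t^6$ points on which $D\geq\theta$.

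Subtract the constant $\theta$ from $D$, so that $D\geq0$ on $Y_0$, and let $G$ be the graph of pairs in $Y_0$ with $D=0$. An independent set of size $t$ gives the second alternative, so assume there is none. Among any $N\geq t^2$ vertices, some member of a maximal independent set then has at least $N/(t-1)-1\geq N/t$ neighbors. Using this three times, we find a triangle in $G$ with at least $t^3$ common neighbors. These induce a graph of chromatic number greater than $m$. It has a subgraph of minimum degree at least $m$, and so contains a path on $m-3$ vertices. Let $Z$ be the union of the triangle and this path, and let $Y'$ be the set of remaining common neighbors. Then $|Z|=m$ and $|Y'|\geq t^2$.

For $z\in Z$ and $x\in Y'$, the set $Z-z+x$ has a tour in $G$. Indeed, if $z$ is in the triangle, the other two vertices of the triangle join the path and $x$ into a cycle. If $z$ is in the path, the three vertices of the triangle join $x$ and the at most two remaining subpaths into a cycle. So $\tau_D(Z-z+x)=0$, and likewise $\tau_D(Z)=0$.

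For an $m$-set $S\subset Z\cup Y'$ and $x\in S\setminus Z$, the exchange property \eqref{exchange} now gives $\tau_D(S)\leq\tau_D(S-x+z)$ for some $z\in Z\setminus S$. Induction on $|S\setminus Z|$ shows that $\tau_D(S)=0$. By lemma \ref{clique}, applied to the zero metric on $Y'$, there are at least $t^2/m\geq q$ points on which $D$ is constant. A constant function is a tree metric.
\end{proof}

\begin{proof}[Proof of proposition \ref{base}]
Put
$$t_1=q^{108},\qquad t_2=t_1^{108},\qquad t_3=t_2^7,$$
and assume $n\geq t_3^{54}$. As $q\leq m^3$, this holds with $C=3\cdot108^2\cdot7\cdot54$. Suppose that $D$ is a tree metric on no set of $q$ points, so that lemma \ref{detect} always gives its second alternative.

\smallskip\noindent
{\it Step 1: a linked pair at distance zero.} For each $m$-set $S$, choose four consecutive points $a,x,y,b$ on a shortest tour, and let $R=S\setminus\{x,y\}$. There are at most $m^2\binom n{m-2}$ possibilities for $(R,a,b)$. So one of them occurs with a set $H$ of at least
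$$\binom nm\Big/\left(m^2\binom n{m-2}\right)\geq\frac{n^2}{4m^4}\geq\rho n^2,\qquad\rho=m^{-5},$$
ordered pairs $(x,y)$. Fix it, and let $c$ be the length of a shortest path from $a$ to $b$ with vertex set $R$. For all distinct $x,y\notin R$ we have
\begin{equation}\label{slot}
\tau_D(Rxy)\leq c+D(a,x)+D(x,y)+D(y,b),
\end{equation}
with equality on $H$.

The left side of \eqref{slot} is a tree metric on $[n]\setminus R$. Represent it by a rooted binary tree, allowing edges of weight zero. Repeatedly cut off a minimal descendant subtree with more than $\rho n/4$ of the remaining leaves. After at most $4/\rho$ cuts, every piece has at most $\rho n/2$ of the leaves. At most $\rho n^2/2$ pairs of $H$ lie within pieces. Hence one of the cut edges has sides $P,Q$ with
$$|H\cap(P\times Q)|\geq\rho^2n^2/16\geq n^2/m^{12}.$$
All paths from $P$ to $Q$ pass through this edge, so $\tau_D(Rxy)$ has the form $f(x)+g(y)$ on $P\times Q$. By \eqref{slot} we can shift $D$ so that $D\geq0$ on $P\times Q$, with equality on $H\cap(P\times Q)$.

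Call $x\in P$ and $y\in Q$ zero-neighbors if $D(x,y)=0$. By lemma \ref{drc}(a), there are $A\subset P$ and $B\subset Q$ which are $t_3$-linked in the graph of zero-neighbors. We keep only $A$ and $B$ from this step, and reuse the other letters.

\smallskip\noindent
{\it Step 2: bounding lengths in $A$.} Let $\beta$ be the largest number such that $D\geq\beta$ on some $(m-1)$-set $W\subset B$, and fix such a $W$. Let $u,b$ be the ends of a path realizing $\pi_1(W)$, and put $R=W-u$. Then
$$\pi_1(W)\geq\pi_1(R)+\beta.$$
Fix paths realizing $\pi_1(R)$ and $\pi_2(R)$. Their ends, together with $u$ and $b$, are at most eight points of $B$. Let $Y\subset A$ be the set of their common zero-neighbors, so that $|Y|\geq t_3$. Let $\alpha$ be the largest number such that $D\geq\alpha$ on some $(m-1)$-set $X\subset Y$. Fix such an $X$, and a point $x\in X$.

Apply \eqref{exchange} to the sets $Wx$ and $Xb$ and the point $u$. It gives $y\in X-x$ with
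\begin{equation}\label{key}
\tau_D(Wx)+\tau_D(Xb)\leq\tau_D(Rxy)+\tau_D(X-y+b+u).
\end{equation}
Lengths between $A$ and $B$ are non-negative, so the left side is at least $\pi_1(W)+\pi_1(X)$. Joining the two paths which realize $\pi_2(R)$ through $x$ and $y$ shows that $\tau_D(Rxy)\leq\pi_2(R)$. For the last term, delete $y$ from a path realizing $\pi_1(X)$, and delete one more edge if $y$ was an end. This leaves two paths of total length at most $\pi_1(X)-2\alpha$, which can be joined into a tour through $b$ and $u$ at no cost. Substituting these bounds in \eqref{key}, we find
$$\theta(R)\geq2\alpha+\beta.$$

By lemma \ref{detect} there is a set $Y_1\subset Y$ of size $t_2$ on which $D>2\alpha+\beta$. By the definition of $\alpha$, any $m-1$ points of $Y_1$ include a pair with $D\leq\alpha$. It follows that $\gamma=-\alpha-\beta$ is positive. Put $D'=D+\beta$. We have shown that $D'>-2\gamma$ on $Y_1$, and that any $m-1$ points of $Y_1$ include a pair with $D'\leq-\gamma$.

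\smallskip\noindent
{\it Step 3: a set in $A$ with $\theta\geq\beta$.} We claim that there are $\kappa>0$ and $A',B'\subset Y_1$ such that $D'\geq-3\kappa/2$ on $A'\cup B'$, and $A',B'$ are $q$-linked in the graph of pairs with $D'\leq-\kappa$. Consider the graph of pairs in $Y_1$ with $D'\leq-3\gamma/2$. If it has no independent set of size $t_1$, take $\kappa=3\gamma/2$ and apply lemma \ref{drc}(b) with $t=t_1$. If it has one, take $\kappa=\gamma$ and apply lemma \ref{drc}(b) with $t=q$ to the graph of pairs with $D'\leq-\gamma$ inside that set. This proves the claim. Call a pair light if $D'\leq-\kappa$.

Consider the systems of one or two disjoint paths in $A'\cup B'$ with $m-2$ vertices in all. We show that the least $D'$-length of such a system is attained by a single path. Given two paths, we can join an end of one to an end of the other by a path of light pairs with $i\in\{1,2\}$ new vertices. If the two ends are both in $A'$ or both in $B'$, we use an unused common neighbor. Otherwise we first step from one end to an unused neighbor on the opposite side, and then use an unused common neighbor. Now delete $i$ vertices from one end of the resulting path. We obtain a single path with $m-2$ vertices, and the change in $D'$-length is at most
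$$-(i+1)\kappa+\tfrac32i\kappa\leq0.$$

Let $R'$ be the vertex set of a single path attaining the minimum. Comparing it with the two-path systems on $R'$ gives
$$\pi_1(R')+(m-3)\beta\leq\pi_2(R')+(m-4)\beta,$$
that is, $\theta(R')\geq\beta$. The ends of a path realizing $\pi_1(R')$ lie in $A$, so they have at least $t_3$ common zero-neighbors in $B$. Lemma \ref{detect} gives $t_2\geq m-1$ points of $B$ on which $D>\beta$. This contradicts the definition of $\beta$.
\end{proof}

Propositions \ref{base} and \ref{extend} prove the first assertion of theorem \ref{main}. Together with theorem \ref{old} and the identity $T_{m,n}=\phi^{(m)}(T_{2,n})$, this gives \eqref{equality}. The last assertion is example \ref{square} below.

\section{Examples}

In this section we construct points of the tropical Grassmannian which come from shortest tours but not from trees. The first example completes the proofs of theorems \ref{linear} and \ref{main}.

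\begin{example}\label{square}
Let $m+3\leq n\leq4m-8$. Divide $[n]$ into consecutive arcs $P_1,\ldots,P_4$ with
$$|P_1|=m-2,\qquad2\leq|P_2|,|P_4|\leq m-2,\qquad1\leq|P_3|\leq m-2.$$
Consider the splits $s=P_1P_2|P_3P_4$ and $s'=P_1P_4|P_2P_3$, and put
$$D=\delta_s^2+\delta_{s'}^2,\qquad w=\delta_s^m+\delta_{s'}^m=\psi_\sigma(D).$$
Thus $D$ places the four arcs at the corners of a square. Every tour of $S$ crosses each split which divides $S$ at least twice, and the tour in circular order crosses it exactly twice. So $w=\phi^{(m)}(D)$. By proposition \ref{section}, $w\in\TG$.

Choose $i,j,k,l$ in $P_1,P_2,P_3,P_4$ respectively. An $(m-2)$-set $R\subset P_1P_2\setminus\{i,j\}$ exists, and it meets both $P_1$ and $P_2$. By lemma \ref{quartet}, the pairing $ij|kl$ gives the unique smallest term of \eqref{three} for this $R$. If $w$ came from a tree, the same lemma would give an edge of that tree separating $ij$ from $kl$. Using $P_4$ in place of $P_2$, we would also get an edge separating $il$ from $jk$. These two splits cross, so $w\notin T_{m,n}$. The smallest case is $m=4$, $n=7$.
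\end{example}

The second example shows that the two extensions of theorem \ref{bc} are different. For $n=m+2$ the equality of theorem \ref{linear} holds, while \eqref{equality} can fail.

\begin{example}
Give lengths to the pairs of the seven symbols $1,2,3,4,x,y,z$ as follows. The pairs $12,23,34,41,1x,2x,2y,3y,xy$ have length $0$. The pairs $2z,4z$ have length $-1$, the pairs $1z,3z$ have length $1$, and all others have length $2$.

Consider tours through $1,2,3,4$ and some subset of $\{x,y,z\}$. There is always one of length $0$, obtained from the cycle $1234$ by inserting $x,y,z$, as needed, into $12,23,34$ respectively. A negative tour must put $z$ between $2$ and $4$, and otherwise use only pairs of length $0$. It then contains the path $1,x,y,3$. So the shortest length is $-2$ if $x,y,z$ are all present, and $0$ otherwise.

Let $m\geq13$ and $n=m+2$. Replace each of $1,2,3,4$ by a block of at least three copies, to get $n$ points in all. Give the pairs within a block length $-M$, with $M$ large, and call the resulting length function $D$. Every $m$-set meets all four blocks, and a shortest tour visits the points of each block consecutively. So, modulo the vectors of trivial splits, $\phi^{(m)}(D)(S)$ is $-1$ if $S\supset\{x,y,z\}$ and $0$ otherwise.

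Taking complements of index sets identifies $\TG$ with $T_{2,n}$. Under this identification $\phi^{(m)}(D)$ is a tree whose only internal edge cuts off $\{x,y,z\}$, so it lies on the tropical Grassmannian. A visible split has a side $I$ with two points, and its vector $\delta^m_s$ vanishes only on the complement of $I$. So the members of $T_{m,n}$ become trees in which every internal edge cuts off two leaves. A tree metric determines its tree, and therefore $\phi^{(m)}(D)\notin T_{m,n}$.
\end{example}

\end{document}
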